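\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\TVFB}{\mathrm{TVFB}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{Distinguishing Bubbles from Trends in Fundamentals\\ Using High-Frequency Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explosive price path may come from a bubble, in which the price responds to its own shocks, or from a trend in fundamentals. We determine how well the two can be told apart in a continuous-time stochastic volatility model with jumps. The null hypothesis allows every exogenous drift, including exponential trends. No test based only on low-frequency prices then has power above its size, but the problem becomes solvable once volatility is observed. We derive the exact power envelope and show that, for a mildly explosive episode with growth factor $\mathcal G$, the smallest attainable $p$-value is $\mathcal G^{-\Psi+o(1)}$. The exponent $\Psi$ is explicit: it equals $1/4$ under constant volatility and is larger when volatility fluctuates. If the null also allows mean reversion at least as fast as the explosion, the exponent is positive if and only if volatility fluctuates. A single test, valid in finite samples, attains the exponent without knowledge of the dates or the rate of the episode. It is also optimal against a rational bubble added to an unobserved martingale fundamental. A version for discretely sampled prices with jumps and a real-time monitoring rule are provided.
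\end{abstract}

\noindent Keywords: Asset price bubbles; Explosiveness; Observational equivalence; Power envelope; Stochastic volatility model.

\section{Introduction}

Since Phillips, Wu and Yu (2011) and Phillips, Shi and Yu (2015), the usual way to look for a bubble has been to test a unit root against an explosive root. Much later work makes these tests robust to changing volatility; see, for example, Harvey, Leybourne, Sollis and Taylor (2016) and Sarkar and Wells (2026). Boswijk, Yu and Zu (2024), henceforth BYZ, use high-frequency data to remove stochastic volatility and jumps from a price whose continuous part has no drift under the null.

A more basic difficulty is that explosiveness need not mean a bubble. Flood and Garber (1980) and Hamilton and Whiteman (1985) pointed out that a bubble can be mimicked by fundamentals that the econometrician does not see, and G\"urkaynak (2008) surveys the consequences. A changing discount rate can produce explosive prices (Phillips and Yu, 2011). So can the adoption of a new technology (Chen, Chen, Huang, Li and Zhang, 2026). The available remedies restrict the trend or measure it. Wang and Yu (2023) obtain robustness to polynomial trends, and Chen et al.\ (2026) remove a trend estimated from observable proxies. If the trend is unrestricted, it can itself be exponential, and it may seem that nothing is left to test.

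In this study we show that something is left, and we measure exactly how much. If $\dd y_t=\kappa y_t\,\dd t+\sigma_t\,\dd W_t$ with $\kappa>0$ up to time $b$, then
\begin{equation}\label{forward}
y_t=y_b\,e^{\kappa(t-b)}-\int_t^b e^{-\kappa(s-t)}\sigma_s\,\dd W_s .
\end{equation}
The last term has order $\kappa^{-1/2}$, however long the episode lasts. In contrast, a price with an exogenous trend wanders from that trend like a random walk, at a speed that high-frequency data reveal. A bubble therefore follows an exponential curve \emph{more closely than any exogenous trend can explain}.

Let the episode have length $L$, and let $c=\kappa L$ be the logarithm of its growth factor. Our main result is that the best attainable $p$-value for the null of an arbitrary exogenous drift is $\exp\{-(\Psi+o(1))c\}$, where
\begin{equation}\label{psi0}
\Psi=\frac{1}{2\pi}\Big(\sqrt{\Theta-1}+\Theta\arcsin\Theta^{-1/2}\Big),\qquad \Theta=E\sigma_t^2\;E\sigma_t^{-2}.
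\end{equation}
Theorem \ref{thm:lower} shows that no test does better. Theorems \ref{thm:size} and \ref{thm:power} give a test that attains the bound. It detrends the price, devolatizes the result, measures the shortage of variation at low frequencies, and averages the evidence over windows.

The same theorems cover a larger null, under which prices may also revert to the unknown trend. With constant volatility, reversion at rate $\kappa$ can reproduce an explosive episode exactly. With fluctuating volatility it cannot, because the deviation in (\ref{forward}) is scaled by future volatility, while a mean-reverting deviation is scaled by past volatility. Stochastic volatility thus identifies the sign of the feedback. The results also have a negative side, since the evidence grows only with the logarithm of the growth factor. For a tenfold episode that begins with the sample, under constant volatility, no 5\% test has power above $9.3\%$.

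This paper draws on several strands of literature. First, the least favorable distribution in Theorem \ref{thm:env} applies the argument of Lehmann and Stein (1948) coordinate by coordinate, together with the simplest case of the inequality of Anderson (1955). The corresponding finite-dimensional likelihood ratios, for ordered covariance matrices, appear in Gr\"unwald, Lardy, Hao, Bar-Lev and de Jong (2024) and Hao and Gr\"unwald (2024). We average such ratios as in Vovk and Wang (2021). Second, the forward solution (\ref{forward}) and the equivalence of causal and noncausal Gaussian autoregressions are classical (Brockwell and Davis, 1991), and mildly explosive asymptotics are due to Phillips and Magdalinos (2007). Third, comparing variation across frequencies is the idea of the variance ratio test (Lo and MacKinlay, 1988), and our use of fluctuating volatility is related to identification through heteroskedasticity (Rigobon, 2003). Truncation and devolatization follow Mancini (2009) and BYZ. To our knowledge, neither a consistent bubble test under unrestricted drift nor the efficiency bound for this problem was previously available.

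Section 2 gives the model and the bounds on power. Section 3 constructs the test. Section 4 treats discrete sampling and jumps, and Section 5 treats monitoring. Section 6 concludes. Lemmas and proofs are in the appendices. We write $x_+=\max(x,0)$ and $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\|\cdot\|$ denotes the Euclidean, $L^2$ or operator norm.

\section{The Model and the Limits of Identification}

\subsection{The Model and the Hypotheses}

The log price on $[0,n]$ is $z_t=y_t+J_t$. Here $J$ is a step process with finitely many jumps, $y_0$ is fixed, and
\begin{equation}\label{model}
\dd y_t=(\mu_t+\kappa_t y_t)\,\dd t+\sigma_t\,\dd W_t,\qquad \kappa_t=\kappa\,\one\{t_1<t\leqslant t_2\},
\end{equation}
for integers $0\leqslant t_1<t_2\leqslant n$. We call $\kappa_t$ the feedback path, and set $L=t_2-t_1$ and $c=\kappa L$. The model of BYZ has $\mu\equiv0$ and $t_2=n$.

\begin{description}
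\item[A1] The pair $(\mu,\sigma)$ is independent of the Brownian motion $W$. The paths of $\mu$ are square integrable, and those of $\sigma$ are continuous and strictly positive.
\end{description}

The drift may be random, may depend on the volatility, and may anticipate the future. For a given $K\geqslant0$ we test
\[
\mathcal H_0(K):\ -K\leqslant\kappa\leqslant0\qquad\text{vs.}\qquad\mathcal H_1:\ \kappa>0 .
\]
Under the null, $\mu$, $\sigma$, $t_1$ and $t_2$ are restricted only by A1. Thus $\mathcal H_0(0)$ says that there is no feedback, while $K>0$ also allows stabilizing feedback. Let $\mathcal B$ be the set of feedback paths allowed by $\mathcal H_0(K)$.

A continuous record of $z$ reveals $J$, $y$ and $\sigma$. We work with this limit of high-frequency sampling, except in Section 4. A test has level $\alpha$ if it rejects with probability at most $\alpha$ in every null model. It is equivalent to require this for all deterministic $(\mu,\sigma)$.

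\subsection{The Exact Power Envelope}

Fix an alternative with deterministic $(\mu,\sigma)$, and a bounded path $\beta$ that plays the role of the null feedback. Define operators on $L^2[0,n]$ by
\[
(Rf)(t)=\frac{\kappa_t-\beta_t}{\sigma_t}\int_0^t e^{\int_s^t\kappa_u\dd u}\sigma_sf(s)\,\dd s,\qquad \Sigma=(I+R)(I+R)^* .
\]
Let $e_j$ be an orthonormal eigenbasis of $\Sigma$, with eigenvalues $\lambda_j$. Let $X_j$ be $\int e_j(t)\sigma_t^{-1}(\dd y_t-\beta_ty_t\,\dd t)$ minus its mean under the alternative. Put $\varphi(\lambda)=\lambda-1-\log\lambda$ for $\lambda<1$ and $\varphi(\lambda)=0$ for $\lambda\geqslant1$, and define
\[
\Lambda=\prod_{\lambda_j<1}\lambda_j^{-1/2}\exp\Big\{-\tfrac12(\lambda_j^{-1}-1)X_j^2\Big\},\qquad D=\tfrac12\sum_j\varphi(\lambda_j).
\]

\begin{theorem}\label{thm:env}
Consider the tests that reject with probability at most $\alpha$ under feedback $\beta$, volatility $\sigma$ and every drift. If no $\lambda_j$ is below one, their maximal power is $\alpha$. Otherwise, the most powerful of them rejects when $\Lambda$ exceeds its upper $\alpha$ quantile, computed for i.i.d.\ standard normal $X_j$. In both cases the power is at most $\alpha e^{D+x}+2D/x^2$ for every $x>0$.
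\end{theorem}

For $\beta\equiv0$ this is the exact power envelope for $\mathcal H_0(0)$.

\begin{corollary}\label{cor}
Fix an alternative with deterministic $(\mu,\sigma)$.
\begin{enumerate}
\item[(a)] A level $\alpha$ test of $\mathcal H_0(0)$ that uses only $y_0,y_1,\ldots,y_n$ has power at most $\alpha$.
\item[(b)] If $t_1=0$ and $\sigma$ is constant, every level $\alpha$ test of $\mathcal H_0(0)$ has power at most
\[
\alpha\,e^{-c/2}\Big(1+\tfrac12\sqrt{e^{2c}-1-2c}\Big)\leqslant\alpha\,e^{c/2}.
\]
\item[(c)] If $t_1=0$ and $\beta_t=\kappa_t(1-2\sigma_t^2/\min_s\sigma_s^2)$, the maximal power in Theorem \ref{thm:env} is $\alpha$. In particular, if $t_1=0$, $\sigma$ is constant and $K\geqslant\kappa$, no level $\alpha$ test of $\mathcal H_0(K)$ has power above $\alpha$.
\end{enumerate}
\end{corollary}

\begin{remark}
By (a), volatility information is necessary. By (c), a null that lets negative feedback move freely with volatility can reproduce the explosive episode. This is why the feedback in (\ref{model}) is constant within an episode.
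\end{remark}

\subsection{The Efficiency Bound}

We now let $n\to\infty$. The quantities $\kappa$, $K$, $t_1$, $t_2$ and $\mu$ may depend on $n$. The next two assumptions concern the alternative only.

\begin{description}
\item[A2] The process $\sigma$ is stationary and ergodic, its law does not depend on $n$, and $E\sigma_t^4+E\sigma_t^{-4}<\infty$.
\item[A3] We have $\kappa>0$, $\kappa\to0$, $c\to\infty$ and $K/\kappa\to k\in[0,\infty)$. The drift $\mu$ is deterministic, and $\int_{t_1}^{t_2}(\mu_t-\bar\mu)^2\dd t=o(c)$ for some constants $\bar\mu=\bar\mu_n$.
\end{description}

Assumption A2 covers stationary fractional Ornstein--Uhlenbeck log volatility, rough or not. The constant $\Theta=E\sigma_t^2\,E\sigma_t^{-2}$ is at least one, with equality only for constant volatility. For $a\leqslant0$ define
\begin{equation}\label{psi}
\Psi(a,\Theta)=\frac1{2\pi}\int_0^1\frac{\sqrt{q_a(\lambda)_+}}{\lambda}\,\dd\lambda,\qquad q_a(\lambda)=\{2a+\Theta(1-a)^2\}\lambda-\lambda^2-a^2,
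\end{equation}
and let $\Psi_k=\min_{-k\leqslant a\leqslant0}\Psi(a,\Theta)$.

\begin{theorem}\label{thm:lower}
Let A1--A3 hold and $\log(1+\kappa t_1)=o(c)$. For every $\epsilon>0$, any sequence of tests of $\mathcal H_0(K)$ with levels $\alpha_n\leqslant e^{-(\Psi_k+\epsilon)c}$ has power tending to zero. This holds even if the tests use the true $\kappa$, $t_1$, $t_2$ and $\mu$.
\end{theorem}

\begin{remark}
The substitution $\lambda=\Theta\sin^2u$ shows that $\Psi_0$ equals (\ref{psi0}). It is $1/4$ for $\Theta=1$, and about $0.49$ when $\log\sigma_t^2$ is normal with unit variance. Moreover $\Psi(a,1)=(1-|a|)_+^2/4$ and $q_a(1)=(\Theta-1)(1-a)^2$. Hence
\[
\Psi_k>0\quad\text{if and only if}\quad \Theta>1\ \text{ or }\ k<1 .
\]
\end{remark}

\begin{remark}\label{rem:drift}
Assumption A3 allows a constant drift of any size during the episode. Some restriction on the drift under the alternative is unavoidable. The proof of Theorem \ref{thm:env} shows that the infimum over all $\mu$ of the power of a level $\alpha$ test is at most $\alpha$.
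\end{remark}

\section{Testing for Feedback}

Let $n\geqslant3$ and $m=\lceil\log n\rceil$. Divide $(0,n]$ into blocks $I_i$ of length $H=1/m$, and put $\omega_i^2=\int_{I_i}\sigma_t^2\dd t$. Let $\mathcal D=\{\lceil(1+1/m)^j\rceil:j\geqslant0\}\cap[1,n]$ be a grid of candidate values of $1/\kappa$. A \emph{window} is an interval
\[
U=(b-q\Delta,b]\subset(0,n],\qquad b=n-r\Delta,
\]
with $\Delta\in\mathcal D$ and integers $q\geqslant2$, $r\geqslant0$. It contains $N=mq\Delta$ blocks. Fix a window and a path $\beta\in\mathcal B$, whose value on $I_i$ we denote by $\beta_i$. The construction has four steps.

\emph{Step 1: detrend.} Put $d_1=y_{b-\Delta}-y_{b-2\Delta}$ and $d_2=y_b-y_{b-\Delta}$. Let $\rho$ be the point of $[2,4]$ nearest to $d_2/d_1$, with $\rho=2$ if $d_1=0$. Define
\[
\gamma_t=\frac{d_1\rho^{2+(t-b)/\Delta}}{\rho-1},\qquad v_t=y_t-\gamma_t-\frac1{|U|}\int_U(y_s-\gamma_s)\,\dd s .
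\]

\emph{Step 2: devolatize.} Let $\xi\in\mathbb R^N$ have entries $\xi_i=\omega_i^{-1}\int_{I_i}(\dd v_t-\beta_tv_t\,\dd t)$ for $I_i\subset U$.

\emph{Step 3: measure the missing variation.} Let $A=I+T_\beta$, where
\[
(T_\beta)_{ij}=-(\Delta^{-1}-\beta_i)\,H\,\frac{\omega_j}{\omega_i}\,e^{-(j-i)H/\Delta}\,\one\{j>i\}.
\]
In a bubble with rate $1/\Delta$, the covariance matrix of $\xi$ is close to $AA'$. We look in the directions where this matrix is smaller than the identity. For $M\in\{1,\ldots,m\}$ and $w\in\{1/M,2/M,\ldots,1\}$, set
\[
g_M(\lambda)=\min\Big\{M,\Big(\sqrt{(\lambda^{-1}-1)_+}-M^{-1}\Big)_+\Big\},\qquad G=g_M\big((1-w)I+wAA'\big),
\]
and define
\begin{equation}\label{evalue}
\mathcal E=(2M)^{-3}\det(I+G^2)^{1/2}\exp\big(-\tfrac12\|G\xi\|^2\big).
\end{equation}

\emph{Step 4: combine.} The feedback statistic is
\begin{equation}\label{FB}
\FB=\inf_{\beta\in\mathcal B}\ \sum_{\Delta,q,r,M,w}\frac{\mathcal E}{|\mathcal D|\,m^2\,q(q-1)(r+1)(r+2)} .
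\end{equation}
The test rejects when $\FB\geqslant1/\alpha$, so that $\min(1,1/\FB)$ serves as a $p$-value. The user chooses only $K$.

\begin{theorem}\label{thm:size}
Under $\mathcal H_0(K)$ and A1, $E(\FB)\leqslant1$ for every $n$. Hence the test has level $\alpha$ for every $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:power}
Let A1--A3 hold and $\log\{\log n+\kappa(n-t_2)\}=o(c)$. Then
\[
c^{-1}\log\FB\geqslant\Psi_k-o_p(1).
\]
Hence, for every $\epsilon>0$, the power tends to one at all levels $\alpha_n\geqslant e^{-(\Psi_k-\epsilon)c}$. If also $\log(1+\kappa t_1)=o(c)$, then $c^{-1}\log\FB\to\Psi_k$ in probability.
\end{theorem}

\begin{remark}
Theorems \ref{thm:lower} and \ref{thm:power} match. Both side conditions hold if $c/\log n\to\infty$. They also hold if the episode occupies a fixed fraction of the sample and $c/\log\log n\to\infty$. In particular, they hold in the usual design where $L$ is proportional to $n$ and $\kappa$ to $n^{-\nu}$, $0<\nu<1$.
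\end{remark}

In the model of Blanchard and Watson (1982), the price is a fundamental value plus a bubble, and neither is observed. To represent this, let $W'$ be a Brownian motion independent of $(W,\sigma)$, and suppose that we observe only
\begin{equation}\label{rational}
y^*_t=\sqrt{1-\varpi}\int_0^t\sigma_s\,\dd W'_s+\sqrt{\varpi}\,y_t .
\end{equation}
The unknown constant $\varpi\in(0,1)$ is the bubble's share of the quadratic variation. The index $w$ in Step 3 adapts to it.

\begin{theorem}\label{thm:rational}
Let $K=0$, let $y$ satisfy A1--A3, and let $\log\{\log n+\kappa(n-t_2)\}=o(c)$. If $\FB$ is computed from $y^*$, then $c^{-1}\log\FB$ converges in probability to
\[
\Psi^{\varpi}=\frac{\varpi^2}{2\pi}\int_0^1\frac{\sqrt{\lambda(\Theta-\lambda)}}{1-\varpi+\varpi\lambda}\,\dd\lambda>0 .
\]
For every $\epsilon>0$, any sequence of tests of $\mathcal H_0(0)$ with levels $\alpha_n\leqslant e^{-(\Psi^\varpi+\epsilon)c}$ has power tending to zero against (\ref{rational}).
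\end{theorem}

\begin{remark}
For constant volatility, $\Psi^\varpi=(1-\sqrt{1-\varpi})^2/4$. A deterministic bubble, as in Flood and Garber (1980), is an exogenous trend and belongs to the null. Theorem \ref{thm:rational} shows that this equivalence fails as soon as the bubble carries a positive share of the price variation. The identifying assumption is the exogeneity in A1. If the fundamental responds explosively to its own shocks, it has the same law as a bubble, and prices alone cannot separate the two.
\end{remark}

\section{Discrete Sampling and Jumps}

Suppose that $z$ is observed at spacing $h$, where $H/h$ is an integer. Put $\ell_h=\exp\{(\log(1/h))^{2/3}\}$, which grows more slowly than any power of $1/h$. Replace by zero every return whose absolute value is at least $\ell_h^2\sqrt h$. Let $\hat y$ be the step function that cumulates the truncated returns, and let $\hat\omega_i^2$ be the sum of their squares over $I_i$.

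Compute $\hat\xi$ and $\hat G$ from $(\hat y,\hat\omega)$ as in Section 3. Define $\TVFB$ by (\ref{FB}), with $\mathcal E$ replaced by
\[
\hat{\mathcal E}=(2M)^{-3}\det(I+\hat G^2)^{1/2}\exp\big\{-\tfrac12(1+3/m)\|\hat G\hat\xi\|^2\big\}\,\one\{\|\hat\xi\|^2\leqslant2N\}.
\]
We set $\hat{\mathcal E}=0$ if some $\hat\omega_i$ vanishes. The argument of Corollary \ref{cor}(a) applies to any finite grid, so the drift must now be limited relative to $h$. For constants $B_n\geqslant1$, let $\Omega_n$ be the event that
\[
|\mu_t+\kappa_ty_t|\leqslant B_n\quad\text{and}\quad \ell_h^{-1}\leqslant\sigma_t\leqslant\ell_h\qquad\text{for all }t\leqslant n,
\]
and that no unit interval contains more than $\ell_h$ jumps.

\begin{description}
\item[A4] For some $\epsilon_0>0$, $\ nB_n^2(1+Kn)^2h^{1-\epsilon_0}=O(1)$.
\end{description}

\begin{theorem}\label{thm:feasible}
Let A1 and A4 hold.
\begin{enumerate}
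\item[(a)] For every $p>0$, uniformly over $\mathcal H_0(K)$ and $\alpha\in(0,1)$,
\[
P(\{\TVFB\geqslant1/\alpha\}\cap\Omega_n)\leqslant(1+o(1))\,\alpha+O(h^p).
\]
\item[(b)] If A2 and A3 hold, $\log\{\log n+\kappa(n-t_2)\}=o(c)$ and $P(\Omega_n)\to1$, then $c^{-1}\log\TVFB\geqslant\Psi_k-o_p(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Jump sizes are unrestricted. For $K=0$ and bounded drift, A4 is the condition $nh\to0$ of BYZ, up to an arbitrarily small power of $h$. Under the alternative it is stronger, because the drift grows with $e^c$. If $\mu$ is bounded and $c=O(\log n)$, a sampling frequency polynomial in $n$ suffices. We do not claim that A4 is necessary.
\end{remark}

\section{Real-time Monitoring}

Let $\FB_t$ be the statistic computed from the record on $[0,t]$. Define the alarm time as the first integer $t\in[3,n]$ with $\FB_t\geqslant n/\alpha$, and denote it by $\hat t$. Set $\hat t=\infty$ if there is no such $t$. The level $\alpha$ may depend on $n$.

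\begin{theorem}\label{thm:monitor}
Under $\mathcal H_0(K)$ and A1, $P(\hat t\leqslant n)\leqslant\alpha$. Under A1--A3, suppose that $\mu$ is constant on $(t_1,t_2]$, that $\Psi_k>0$, and that for some $\epsilon>0$
\[
t^*:=t_1+\Big\lceil\frac{(1+\epsilon)\log(n/\alpha)}{\kappa\Psi_k}\Big\rceil\leqslant t_2 .
\]
Then $P(t_1<\hat t\leqslant t^*)\geqslant1-\alpha-o(1)$.
\end{theorem}

\begin{remark}
Take $\kappa$ proportional to $n^{-\nu}$, $0<\nu<1$, and $\alpha=1/\log n$. Then $(\hat t-t_1)/n\to0$ in probability, and the delay is $O(\kappa^{-1}\log n)$. The bound that BYZ give for their detector, under a null with no drift, has the same order. A guarantee of that order is therefore compatible with control of false alarms under every exogenous trend.
\end{remark}

\section{Conclusion}

High-frequency volatility makes it possible to distinguish explosive feedback from an arbitrary exogenous trend, which low-frequency prices cannot do. The evidence accumulates at an explicit rate per unit of log growth, and one test attains that rate. Fluctuations in volatility raise the rate and identify the sign of the feedback. The optimality is asymptotic. The penalties in (\ref{evalue}) and (\ref{FB}) make the test conservative for short episodes, where Theorem \ref{thm:env} is the better guide to what is achievable. Like BYZ, we exclude leverage. Extending the bound to volatility that depends on $W$ remains open.

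\section*{Appendix A: Lemmas}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The letter $C$ stands for constants that may differ between occurrences. We write $f\otimes g$ for the operator with kernel $f(t)g(s)$, $s_i(T)$ for the $i$th largest singular value of $T$, and $|A|=(A^*A)^{1/2}$. For a kernel $T$, the symbol $T\dot W$ denotes the function $t\mapsto\int T(t,s)\,\dd W_s$.

Call $\chi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is nonincreasing, vanishes on $[1,\infty)$, and $s\mapsto\chi(s^2)^{1/2}$ is Lipschitz. For a Hilbert--Schmidt operator $T$, put
\[
F_\chi(T)=\tfrac12\tr\chi\big((I+T)(I+T)^*\big)=\tfrac12\tr\chi\big(|I+T|^2\big).
\]

\begin{lemma}\label{lem:pert}
Let $T,T'$ be Hilbert--Schmidt, $\psi$ Lipschitz and $\chi$ admissible.
\begin{enumerate}
\item[(a)] $\|\psi(|I+T|)-\psi(|I+T'|)\|_2\leqslant\sqrt2\,\mathrm{Lip}(\psi)\|T-T'\|_2$.
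\item[(b)] $|F_\chi(T)^{1/2}-F_\chi(T')^{1/2}|\leqslant C\|T-T'\|_2$. In particular, $F_\chi(T)\leqslant C\|T\|_2^2$.
\item[(c)] $|F_\chi(T)-F_\chi(T')|\leqslant\chi(0)\,\mathrm{rank}(T-T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a standard extension of an inequality of Araki and Yamagami (1981). The self-adjoint operator $\mathcal A=\left(\begin{smallmatrix}0&I+T\\(I+T)^*&0\end{smallmatrix}\right)$ has an orthonormal eigenbasis, because $\mathcal A^2-I$ is compact. Define $\mathcal A'$ likewise. If $\mathcal Au=su$ and $\mathcal A'u'=s'u'$, then
\[
|\langle u,\{\psi(|\mathcal A|)-\psi(|\mathcal A'|)\}u'\rangle|=|\psi(|s|)-\psi(|s'|)|\,|\langle u,u'\rangle|\leqslant\mathrm{Lip}(\psi)\,|\langle u,(\mathcal A-\mathcal A')u'\rangle| .
\]
Square and sum over both bases. This gives (a), since $|I+T|$ is a diagonal block of $|\mathcal A|$. Part (b) follows with $\psi(s)=\chi(s^2)^{1/2}$.

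For $\lambda<1$, the number of eigenvalues of $|I+T|^2$ below $\lambda$ is the largest dimension of a subspace on which $\|(I+T)f\|^2<\lambda\|f\|^2$ for $f\neq0$. This number changes by at most $\mathrm{rank}(T-T')$ when $T$ is replaced by $T'$. Integrating against $-\dd\chi$ gives (c).
\end{proof}

Let $\theta=\sqrt{\Theta-1}$ and $\mathsf N=\left(\begin{smallmatrix}1&0\\\theta&0\end{smallmatrix}\right)$. For real $x$, let $\lambda_a(x)$ be the smaller squared singular value of $I_2+(1-a)(\mathrm ix-1)^{-1}\mathsf N$. Define
\[
\mathcal I_\chi(a)=\frac1{2\pi}\int_0^\infty\chi(\lambda_a(x))\,\dd x .
\]

\begin{lemma}\label{lem:symbol}
The function $\lambda_a$ is even and nondecreasing in $|x|$. For $\chi$ admissible, and for $\chi=\varphi$,
\[
\mathcal I_\chi(a)=\frac1{2\pi}\int_0^1\frac{-\chi'(\lambda)}{1-\lambda}\sqrt{q_a(\lambda)_+}\,\dd\lambda .
\]
In particular, $\mathcal I_\varphi(a)=\Psi(a,\Theta)$. These functions of $a$ are continuous.
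\end{lemma}

\begin{proof}
The two squared singular values have product $(x^2+a^2)/(x^2+1)$ and sum $1+\{x^2+a^2+\theta^2(1-a)^2\}/(x^2+1)$. They are therefore the roots of $x^2(1-\lambda)^2-q_a(\lambda)$. The larger root is at least one, because the matrix fixes $(0,1)'$. So, for $\lambda<1$, we have $\lambda_a(x)<\lambda$ if and only if $|x|<\sqrt{q_a(\lambda)_+}/(1-\lambda)$. This proves monotonicity, and Fubini's theorem gives the formula. Continuity follows by dominated convergence. For admissible $\chi$, use $\chi(\lambda_a(x))\leqslant C(1-a)^2/(1+x^2)$, from Lemma \ref{lem:pert}(b). For $\varphi$, use (\ref{psi}), whose integrand is at most $C(1-a)\lambda^{-1/2}$.
\end{proof}

For an interval $U$, let $T_U$ be the operator on $L^2(U)$ with kernel $-\kappa\sigma_t^{-1}e^{-\kappa(s-t)}\sigma_s\one\{s>t\}$.

\begin{lemma}\label{lem:homog}
Let A2 hold and $\kappa\to0$. Let $U$ be deterministic with $c_U=\kappa|U|\to\infty$. Then $\|T_U\|_2^2=O_p(c_U)$. For admissible $\chi$,
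\[
c_U^{-1}F_\chi((1-a)T_U)\to\mathcal I_\chi(a)
\]
in probability, uniformly for $a$ in compact subsets of $(-\infty,0]$.
\end{lemma}

\begin{proof}
Rescale time so that $U=[0,c]$, writing $c$ for $c_U$ in this proof. Rescale $\sigma$ so that $E\sigma_t^2=1$ and $E\sigma_t^{-2}=\Theta$. Then $T_U=\sigma^{-1}V\sigma$, where $V(t,s)=-e^{-(s-t)}\one\{s>t\}$. For any deterministic kernel $V'$, the Cauchy--Schwarz inequality and A2 give
\begin{equation}\label{hs}
E\|\sigma^{-1}V'\sigma\|_2^2\leqslant C\|V'\|_2^2 .
\end{equation}
This proves the first claim.

Let $V^\circ(t,s)=-e^{-[s-t]}/(1-e^{-c})$, where $[s-t]\in[0,c)$ is the residue modulo $c$. Then $\|V-V^\circ\|_2\leqslant C$. The Fourier basis diagonalizes $V^\circ$, with eigenvalues $(\mathrm ix_j-1)^{-1}$, where $x_j=2\pi j/c$ and $j\in\mathbb Z$. Let $V^\circ\mathsf N$ be the corresponding matrix-valued kernel, acting on $L^2(U;\mathbb R^2)$. By the monotonicity in Lemma \ref{lem:symbol},
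\begin{equation}\label{circ}
F_\chi((1-a)V^\circ\mathsf N)=\tfrac12\sum_{j\in\mathbb Z}\chi(\lambda_a(x_j))=c\,\mathcal I_\chi(a)+O(1).
\end{equation}

Fix $\delta\in(0,1)$ and divide $U$ into $\lceil c/\delta\rceil$ equal cells. Let $\iota_j$ be the indicator of cell $j$, normalized in $L^2$. Averaging $V^\circ$ over pairs of cells gives a kernel $V_\delta=\sum_{j,l}v_{jl}\,\iota_j\otimes\iota_l$, with $\sum v_{jl}^2\leqslant Cc$. Moreover $\|V^\circ-V_\delta\|_2^2\leqslant C\delta c$. Indeed, the diagonal pairs contribute $O(\delta c)$, and on the other pairs the relative error is $O(\delta)$.

Let $s_j^2$ and $p_j^2$ be the averages of $\sigma^2$ and $\sigma^{-2}$ over cell $j$. Since $\langle\sigma\iota_j,\sigma^{-1}\iota_j\rangle=1$, there are orthonormal functions $u_j,u_j'$ supported on that cell such that
\[
\sigma\iota_j=s_ju_j,\qquad\sigma^{-1}\iota_j=s_j^{-1}u_j+\theta_ju_j',\qquad\theta_j=(p_j^2-s_j^{-2})^{1/2}.
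\]
In the original time scale, the cell length tends to infinity. By the mean ergodic theorem, $(s_j^2,p_j^2)\to(1,\Theta)$ in $L^2$. Both $s_j^{-1}$ and $\theta_j$ are at most $p_j$, so $(s_j,s_j^{-1},\theta_j)\to(1,1,\theta)$ in $L^4$. By stationarity, this is uniform in $j$. Setting $T'=\sum_{j,l}v_{jl}(u_j+\theta u_j')\otimes u_l$, we obtain
\[
E\|\sigma^{-1}V_\delta\sigma-T'\|_2^2=\sum_{j,l}v_{jl}^2\,E\{(s_l/s_j-1)^2+(s_l\theta_j-\theta)^2\}=o(c).
\]
Together with (\ref{hs}), this gives $E\|T_U-T'\|_2^2\leqslant C\delta c+o(c)$.

The operators $T'$ and $V_\delta\mathsf N$ have the same matrix in suitable orthonormal systems and vanish on their complements. Hence $F_\chi((1-a)T')=F_\chi((1-a)V_\delta\mathsf N)$. Also $\|(V_\delta-V^\circ)\mathsf N\|_2^2\leqslant C\delta c$. Apply Lemma \ref{lem:pert}(b) twice, use (\ref{circ}), and let $\delta\to0$. This proves convergence for each $a$. The convergence is uniform because $\{F_\chi((1-a)T_U)/c\}^{1/2}$ is Lipschitz in $a$ with an $O_p(1)$ constant.
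\end{proof}

\begin{lemma}\label{lem:D}
Let the assumptions of Theorem \ref{thm:lower} hold, and let $\beta_t=a_n\kappa_t$ with $0\geqslant a_n\to a$. Then $D/c\to\Psi(a,\Theta)$ in probability.
\end{lemma}

\begin{proof}
Take $U=(t_1,t_2]$ and extend $T_U$ by zero to $L^2[0,n]$. The kernel of $R-(1-a_n)T_U$ is
\[
(1-a_n)\kappa\,\sigma_t^{-1}e^{\kappa t}\one\{t\in U\}\cdot e^{-\kappa\max(s,t_1)}\sigma_s\one\{s\leqslant t_2\},
\]
which has rank one. By Lemmas \ref{lem:pert}(c) and \ref{lem:homog}, and without any condition on $t_1$,
\begin{equation}\label{FR}
F_\chi(R)/c\to\mathcal I_\chi(a)\quad\text{in probability, for every admissible }\chi .
\end{equation}
The function $\varphi$ is unbounded, so it remains to control the small eigenvalues of $\Sigma$.

Solving a linear differential equation shows that $(I+R)^{-1}=I+S$, where $S$ has kernel
\begin{equation}\label{S}
(\beta_t-\kappa_t)\,\sigma_t^{-1}e^{\int_s^t\beta_u\dd u}\sigma_s\one\{s<t\}.
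\end{equation}
Put $Z=(1-a_n)\kappa(\int_U\sigma^2\int_U\sigma^{-2})^{1/2}=O_p(c)$. Split $U$ into $j$ intervals with equal $\int\sigma^2$. When $t$ is in one of them and $s$ lies before it, the kernel (\ref{S}) factorizes. This part of $S$ therefore has rank at most $j$. Since $\beta\leqslant0$, the remainder has squared Hilbert--Schmidt norm at most $Z^2/j$, so its $j$th singular value is at most $Z/j$. Hence $s_{2j}(S)\leqslant Z/j$, and $s_i(S)\leqslant3Z/i$ for $i\geqslant2$. In addition, $s_1(S)\leqslant\|S\|_2=O_p(\kappa t_2)$, so $\log(1+s_1(S))=o_p(c)$.

For $M\geqslant2$, the function $\varphi_M(\lambda)=\varphi(\max(\lambda,M^{-2}))$ is admissible, and $0\leqslant\varphi(\lambda)-\varphi_M(\lambda)\leqslant\{\log(M^{-2}\lambda^{-1})\}_+$. The numbers $\lambda_j^{-1/2}$ are the singular values of $I+S$, and $s_i(I+S)\leqslant1+s_i(S)$. If $1+s>M$, then $1+s\leqslant2s$. Therefore
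\[
0\leqslant D-F_{\varphi_M}(R)\leqslant\log(1+s_1(S))+\sum_{i\geqslant2}\Big(\log\frac{6Z}{iM}\Big)_+\leqslant o_p(c)+\frac{6Z}{M}.
\]
Apply (\ref{FR}) and let $M\to\infty$, noting that $\mathcal I_{\varphi_M}(a)\uparrow\Psi(a,\Theta)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\varepsilon\sim N(0,I_N)$ and $Y\in\mathbb R^3$ be jointly Gaussian, and let $\xi=\varepsilon+f(Y)$ with $f$ measurable. For any deterministic positive semidefinite matrix $Q$,
\[
E\exp(-\tfrac12\xi'Q\xi)\leqslant(1+\|Q\|)^{3/2}\det(I+Q)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Given $Y$, the vector $\xi$ is Gaussian with covariance $I-B$, where $0\preceq B\preceq I$ and $B$ has rank at most three. Whatever its mean, completing the square bounds the conditional expectation by $\det(I+Q-Q^{1/2}BQ^{1/2})^{-1/2}$. This determinant equals $\det(I+Q)\det(I-\tilde B)$, where $\tilde B=(I+Q)^{-1/2}Q^{1/2}BQ^{1/2}(I+Q)^{-1/2}$. The matrix $\tilde B$ has rank at most three and norm at most $\|Q\|/(1+\|Q\|)$. Hence $\det(I-\tilde B)\geqslant(1+\|Q\|)^{-3}$.
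\end{proof}

\begin{lemma}\label{lem:trend}
Let $\gamma$ and $\tilde\gamma$ be the trends that Step 1 produces from $d=(d_1,d_2)$ and $\tilde d$. For $t\leqslant b$,
\[
|\gamma_t-\tilde\gamma_t|+\Delta\Big|\frac{\dd}{\dd t}(\gamma_t-\tilde\gamma_t)\Big|\leqslant C\|d-\tilde d\|\,e^{(t-b)/(2\Delta)} .
\]
\end{lemma}

\begin{proof}
The product $d_1\rho$ is the median of $2d_1$, $d_2$ and $4d_1$, so it is Lipschitz in $d$. It follows that $|d_1|\,|\rho-\tilde\rho|\leqslant8\|d-\tilde d\|$. For $\rho\in[2,4]$ and $x\leqslant0$, the function $\rho^{2+x}/(\rho-1)$ and its derivatives $\partial_\rho$, $\partial_x$ and $\partial_\rho\partial_x$ are bounded by $C(1+|x|)2^x\leqslant Ce^{x/2}$. The mean value theorem gives the claim.
\end{proof}

Under A3 we single out one window. Since $1/\kappa\to\infty$ and $1/\kappa=o(n)$, we can choose $\Delta\in\mathcal D$ with $\kappa\Delta\to1$. Take $r=\lceil(n-t_2)/\Delta\rceil$ and $q=\lfloor(b-t_1)/\Delta\rfloor$. We call the result the \emph{matched window}. It satisfies $U\subset(t_1,t_2]$, $q/c\to1$ and $\kappa|U|/c\to1$.

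Define $\Pi:L^2(U)\to\mathbb R^N$ by $(\Pi f)_i=\omega_i^{-1}\int_{I_i}\sigma_tf(t)\,\dd t$, so that $\Pi\Pi^*=I$. Put $\varepsilon_i=\omega_i^{-1}\int_{I_i}\sigma_t\,\dd W_t$. Given $\sigma$, these are i.i.d.\ standard normal. Write
\begin{equation}\label{Tstar}
T_\beta=\diag\{(\Delta^{-1}-\beta_i)/\kappa\}\,T_* ,
\end{equation}
where $T_*$ does not depend on $\beta$. Uniformly over $\mathcal B$, the diagonal entries are bounded and equal $1-\beta_i/\kappa+o(1)$.

\begin{lemma}\label{lem:resid}
Under A1--A3, on the matched window,
\[
\text{(a)}\ \ \|\Pi^*T_*\Pi-T_U\|_2^2=o_p(c),\qquad\text{(b)}\ \ \sup_{\beta\in\mathcal B}\|\xi-(I+T_\beta)\varepsilon\|^2=o_p(c).
\]
\end{lemma}

\begin{proof}
(a) For $t\in I_i$ and $s\in I_j$, the kernel of $\Pi^*T_*\Pi$ is $(H\sigma_t/\omega_i^2)\,V_*(t,s)\,\sigma_s$, where $V_*(t,s)=-\kappa e^{-(j-i)H/\Delta}\one\{j>i\}$. A direct calculation gives
\[
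\frac1H\int_{I_i}\Big(\frac{H\sigma_t}{\omega_i^2}-\frac1{\sigma_t}\Big)^2\dd t=\frac1H\int_{I_i}\sigma_t^{-2}\dd t-\frac H{\omega_i^2}=:\delta_i .
\]
The $\delta_i$ are identically distributed. They tend to zero in probability, since $H\to0$ and $\sigma$ is continuous. They are bounded by averages of $\sigma^{-2}$, whose squares are uniformly integrable. Thus $E\delta_i^2\to0$. Replacing $H\sigma_t/\omega_i^2$ by $\sigma_t^{-1}$ therefore causes an error whose expected squared Hilbert--Schmidt norm is at most $\|V_*\|_2^2(E\delta_i^2\,E\sigma_t^4)^{1/2}=o(c)$.

Next, $\kappa\Delta\to1$ and $\kappa H\to0$. After rescaling time by $\kappa$, dominated convergence shows that the squared $L^2$ distance between $V_*$ and $-\kappa e^{-\kappa(s-t)}\one\{s>t\}$ is $o(c)$. Now (\ref{hs}) gives (a).

(b) On $U$, the solution of (\ref{model}) is $y_t=-\bar\mu/\kappa+\gamma^\circ_t+u_t+p_t$. Here $\gamma_t^\circ=(y_b+\bar\mu/\kappa)e^{\kappa(t-b)}$, and
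\[
u_t=-\int_t^be^{-\kappa(s-t)}\sigma_s\,\dd W_s,\qquad p_t=-\int_t^be^{-\kappa(s-t)}(\mu_s-\bar\mu)\,\dd s .
\]
Let $\eta^2=1+\int_U(\mu_t-\bar\mu)^2\dd t=o(c)$. The It\^o isometry and the inequalities of Cauchy--Schwarz and Young give
\begin{equation}\label{up}
Eu_t^2\leqslant C/\kappa,\quad E\Big(\int_Uu_t\,\dd t\Big)^2\leqslant C|U|/\kappa^2,\quad\sup_t|p_t|\leqslant\eta\kappa^{-1/2},\quad\kappa\|p\|+\|\dot p\|\leqslant3\eta .
\end{equation}
For large $n$ we have $e^{\kappa\Delta}\in[2,4]$. Step 1, applied to the increments $d^\circ$ of $\gamma^\circ$, then returns $\gamma^\circ$ exactly. By (\ref{up}), $\|d-d^\circ\|=O_p(\eta\kappa^{-1/2})$, and Lemma \ref{lem:trend} bounds $\gamma-\gamma^\circ$ and its derivative.

The difference $\zeta=v-u$ equals $p+\gamma^\circ-\gamma$ minus the average of $u+p+\gamma^\circ-\gamma$ over $U$. By (\ref{up}) and Lemma \ref{lem:trend}, the square of this average is $O_p(\eta^2\kappa^{-2}|U|^{-1})$. Since $p$ is deterministic and $E\sigma_t^{-2}<\infty$, it follows that
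\[
\int_U(\dot\zeta_t^2+\kappa^2\zeta_t^2)\,\sigma_t^{-2}\dd t=O_p(\eta^2)=o_p(c).
\]
The contribution of $\zeta$ to $\xi$ is $\Pi\{(\dot\zeta-\beta\zeta)/\sigma\}$. Because $|\beta|\leqslant C\kappa$, its squared norm is $o_p(c)$ uniformly in $\beta$.

Since $\dd u_t=\kappa u_t\dd t+\sigma_t\dd W_t$, the contribution of $u$ to $\xi$ is $\varepsilon+\diag(1-\beta_i/\kappa)\Pi T_U\dot W$. Finally, $\Pi T_U\dot W-T_*\varepsilon=\Pi(T_U-\Pi^*T_*\Pi)\dot W$. By (a) and the It\^o isometry given $\sigma$, this has squared norm $o_p(c)$, while $\|T_*\varepsilon\|^2=O_p(c)$. With (\ref{Tstar}), this proves (b).
\end{proof}

\section*{Appendix B: Proof of Theorems}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Theorem \ref{thm:env}]
The path $y$ is in one-to-one correspondence with $\int_0^\cdot\sigma_t^{-1}(\dd y_t-\beta_ty_t\dd t)$, and hence with the sequence $(X_j)$. Under the alternative, this process has differential $\dd W_t+(f_t+(R\dot W)_t)\,\dd t$, with $f\in L^2$ deterministic. So the $X_j$ are independent $N(0,\lambda_j)$; call this law $P$. Under the null, they are independent $N(m_j,1)$, and $(m_j)$ ranges over all of $\ell^2$ as the drift ranges over $L^2$. The operator $\Sigma$ is invertible by (\ref{S}), and $\sum_j(\lambda_j-1)^2<\infty$ because $R$ is Hilbert--Schmidt. By Kakutani's theorem, all the product measures in this proof are equivalent.

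Let $Q=\bigotimes_jN(0,\max(\lambda_j,1))$. Let $Q_r$ agree with $Q$ in the first $r$ coordinates and be standard normal in the others. Then $Q_r$ is a mixture of null laws, with independent $m_j\sim N(0,(\lambda_j-1)_+)$ for $j\leqslant r$. By Pinsker's inequality, $Q_r\to Q$ in total variation. Every test under consideration therefore rejects with probability at most $\alpha$ under $Q$. Also $\dd P/\dd Q=\Lambda$. If no $\lambda_j$ is below one, then $P=Q$.

Otherwise, the Neyman--Pearson lemma shows that the stated test is most powerful for $Q$ against $P$. It remains to check its level. Under a null law, the $X_j^2$ are independent and stochastically at least as large as $\chi_1^2$ variables. Since $\Lambda$ is nonincreasing in each $X_j^2$, the rejection probability is at most $\alpha$.

Under $P$, $\log\Lambda$ has mean $D$ and variance $\frac12\sum_j(1-\lambda_j)_+^2\leqslant2D$. The power of any of the tests is at most $\alpha e^{D+x}+P(\log\Lambda>D+x)$, and Chebyshev's inequality gives the bound.

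For Remark \ref{rem:drift}, note that adding $\sigma(I+R)^{-1}g$ to the drift of the alternative adds $g$ to $f$. Random shifts with variances $(1-\lambda_j)_+$, $j\leqslant r$, thus give mixtures of alternatives that converge to $Q$ in total variation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The vector $(y_1,\ldots,y_n)$ is Gaussian with a nonsingular covariance matrix. For small $s>0$, this matrix dominates that of $(sW_1,\ldots,sW_n)$. So the vector has the law of $(y_0+sW_i+Z_i)_i$, with $Z$ Gaussian and independent of $W$. Interpolating $Z$ linearly, with $Z_0=0$, gives a null model with the same law at the integer dates.

(b) Take $\beta\equiv0$. Since $\Sigma$ is the identity on $L^2(L,n]$, we work on $L^2[0,L]$. By (\ref{S}), $\Sigma^{-1}=I-\kappa\,1\otimes1+S^*S$. Hence at most one eigenvalue of $\Sigma$ exceeds one, and it is at most $(1+\|R\|_2)^2$. Girsanov's theorem and the Gaussian formula for a trace class quadratic form give
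\[
1=E\exp\Big\{\frac\kappa2(W_L^2-L)-\frac{\kappa^2}2\int_0^LW_t^2\dd t\Big\}=e^{-c/2}\prod_j\lambda_j^{1/2}.
\]
Therefore $\Lambda\leqslant\prod_{\lambda_j<1}\lambda_j^{-1/2}\leqslant e^{-c/2}(1+\|R\|_2)$, and the power is at most $\alpha$ times this bound. Finally, $\|R\|_2^2=(e^{2c}-1-2c)/4\leqslant(e^c-1)^2$.

(c) Put $\vartheta=2\kappa/\min_s\sigma_s^2$, so that $\beta=\kappa-\vartheta\sigma^2$ on $(0,L]$. For $f\in L^2[0,L]$, let $g(t)=\int_0^te^{\kappa(t-s)}\sigma_sf(s)\dd s$. Then $f=(\dot g-\kappa g)/\sigma$ and $Rf=\vartheta\sigma g$. Hence
\[
\|(I+R)f\|^2-\|f\|^2=\vartheta g(L)^2+\vartheta\int_0^L(\vartheta\sigma_t^2-2\kappa)g(t)^2\dd t\geqslant0 ,
\]
and no $\lambda_j$ is below one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $a$ attain the minimum that defines $\Psi_k$, and put $a_n=\max(a,-K/\kappa)$. Then $\beta_t=a_n\kappa_t$ belongs to $\mathcal B$. Apply Theorem \ref{thm:env} conditionally on $\sigma$, with $x=\epsilon c/2$. By Lemma \ref{lem:D}, the conditional power is at most $e^{-\epsilon c/2+o_p(c)}+O_p(1/c)=o_p(1)$. The claim follows by bounded convergence.
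\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Condition on $(\mu,\sigma)$, and let $\beta$ be the true feedback path. On any window, $y-v$ is a smooth function of time that is determined by $Y=(d_1,d_2,\int_Uy_t\dd t)$. Since $\dd y_t-\beta_ty_t\dd t=\mu_t\dd t+\sigma_t\dd W_t$, we have $\xi=\varepsilon+f(Y)$, where $(\varepsilon,Y)$ is Gaussian and $\varepsilon\sim N(0,I_N)$. The matrix $G$ is deterministic, with $\|G\|\leqslant M$. By Lemma \ref{lem:gauss},
\begin{equation}\label{valid}
E\Big[(2M)^{-3}\det(I+sG^2)^{1/2}\exp\big(-\tfrac s2\|G\xi\|^2\big)\Big]\leqslant1\qquad(0\leqslant s\leqslant3).
\end{equation}
Take $s=1$. The weights in (\ref{FB}) sum to at most one, and the infimum is at most the value at the true $\beta$. Thus $E(\FB)\leqslant1$, and Markov's inequality gives the level.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Fix $M$, take $w=1$, and keep only the matched window in (\ref{FB}). Since $|\mathcal D|=O(\log^2n)$, the logarithm of the weight of this term is
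\[
-O\big(\log\log n+\log q+\log(r+2)\big)=-o(c).
\]
Put $\chi_M(\lambda)=\log(1+g_M(\lambda)^2)-\lambda g_M(\lambda)^2$. The function $g_M$ is Lipschitz and nonincreasing, with compact support in $[0,1)$. On that support, $(1+g_M^2)^{-1}>\lambda$. Differentiation then shows that $\chi_M$ is nonincreasing. Also $\chi_M/g_M^2$ extends to a Lipschitz function on the support, and it is at least $(1+g_M^2)^{-1}-\lambda>0$ there. So $\chi_M$ is admissible and $g_M^2\leqslant C\chi_M$. As $M\to\infty$, $g_M^2\uparrow(\lambda^{-1}-1)_+$ and $\chi_M\uparrow\varphi$.

\emph{1) The random part.} Let $\psi(s)=s^2g_M(s^2)^2$ and $Q_\beta=\psi(|I+T_\beta|)$. Then
\[
\|G(I+T_\beta)\varepsilon\|^2=\varepsilon'Q_\beta\varepsilon,\qquad\log\det(I+G^2)-\tr Q_\beta=2F_{\chi_M}(T_\beta).
\]
By Lemmas \ref{lem:homog} and \ref{lem:resid}(a), $\|T_*\|_2^2=O_p(c)$. By Lemma \ref{lem:pert}(b), $\tr Q_\beta$ and $\log\det(I+G^2)$ are then $O_p(c)$, uniformly in $\beta$.

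Condition on $\sigma$ and put $Z_\beta=\varepsilon'Q_\beta\varepsilon-\tr Q_\beta$. The $L^6$ norm of a centered Gaussian quadratic form is at most a constant times the Hilbert--Schmidt norm of its matrix. So Lemma \ref{lem:pert}(a) gives
\[
\|Z_\beta-Z_{\beta'}\|_{L^6}\leqslant C\|T_\beta-T_{\beta'}\|_2,\qquad\|Z_\beta\|_{L^6}\leqslant C\|T_*\|_2 .
\]
By (\ref{Tstar}), $\|T_\beta-T_{\beta'}\|_2$ is the $L^2$ distance between $\beta/\kappa$ and $\beta'/\kappa$, for a measure on the line with total mass $\|T_*\|_2^2$. Each $\beta/\kappa$ is a bounded multiple of the indicator of an interval. For $0<u\leqslant1$, use $O(u^{-2})$ quantiles of the measure for each endpoint and $O(u^{-1})$ values for the height. This covers $\mathcal B$ by $Cu^{-5}$ balls of radius $u\|T_*\|_2$.

We now use the chaining inequality of van der Vaart and Wellner (1996, Corollary 2.2.5). It states that, if the increments of a separable process are bounded in $L^6$ by a semimetric, then the $L^6$ norm of its oscillation is at most a constant times the integral, up to the diameter, of the sixth root of the packing numbers. Since $\int_0^1u^{-5/6}\dd u<\infty$, we get $\sup_\beta|Z_\beta|=O_p(\sqrt c)$. Combining this with Lemma \ref{lem:resid}(b) and $\|G\|\leqslant M$ yields
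\begin{equation}\label{logE}
\sup_\beta\|G\xi\|^2=O_p(c),\qquad\sup_\beta|\log\mathcal E-F_{\chi_M}(T_\beta)|=o_p(c).
\end{equation}

\emph{2) The spectral part.} Since $\Pi^*$ is an isometry, $F_{\chi_M}(T_\beta)=F_{\chi_M}(\Pi^*T_\beta\Pi)$. By Lemmas \ref{lem:pert}(b) and \ref{lem:resid}(a), this equals $F_{\chi_M}((1-\beta/\kappa)T_U)+o_p(c)$, uniformly in $\beta$. Here $1-\beta/\kappa$ acts by multiplication.

Cut $U$ into a fixed number $j$ of equal intervals. When $t$ is in one of them and $s$ lies after it, the kernel of $(1-\beta/\kappa)T_U$ factorizes. Deleting the off-diagonal blocks is therefore a change of rank at most $j$. By Lemma \ref{lem:pert}(c), it alters $F_{\chi_M}$ by $O(1)$. The functional $F_{\chi_M}$ is nonnegative and additive over diagonal blocks, and each $\beta\in\mathcal B$ is constant on at least $j-2$ of the intervals. Applying Lemma \ref{lem:homog} to each interval gives
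\[
\inf_\beta F_{\chi_M}(T_\beta)\geqslant(1-2/j)\,c\min_{-k\leqslant a\leqslant0}\mathcal I_{\chi_M}(a)-o_p(c).
\]
By monotone convergence and Dini's theorem, $\mathcal I_{\chi_M}\to\Psi(\cdot,\Theta)$ uniformly on $[-k,0]$. Since $j$ and $M$ are arbitrary, (\ref{logE}) gives $c^{-1}\log\FB\geqslant\Psi_k-o_p(1)$.

For the last claim, apply Theorem \ref{thm:lower} to the test that rejects when $\FB\geqslant e^{(\Psi_k+\epsilon)c}$. Its level is given by Theorem \ref{thm:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Here $\beta\equiv0$. Given $\sigma$, the devolatized increments of $y^*$ have covariance operator $(1-\varpi)I+\varpi\Sigma$. The proof of Theorem \ref{thm:env} applies with this operator in place of $\Sigma$. Then $D=F_\chi(R)$, where $\chi(\lambda)=\varphi(1-\varpi+\varpi\lambda)$ is admissible. We have $-\chi'(\lambda)=\varpi^2(1-\lambda)/(1-\varpi+\varpi\lambda)$. By (\ref{FR}) and Lemma \ref{lem:symbol}, $D/c\to\mathcal I_\chi(0)=\Psi^\varpi$. The bound on all tests follows as in Theorem \ref{thm:lower}. By Theorem \ref{thm:size}, it implies $c^{-1}\log\FB\leqslant\Psi^\varpi+o_p(1)$.

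For the converse, use the matched window and follow the proof of Lemma \ref{lem:resid}(b). The extra martingale adds $O_p(\kappa^{-1/2})$ to $d-d^\circ$, which is within the bound used there. The average in Step 1 does not enter $\xi$, because $\beta\equiv0$. So $\xi$ is within $o_p(\sqrt c)$ of $\sqrt\varpi A\varepsilon+\sqrt{1-\varpi}\,\tilde\varepsilon$, where $\tilde\varepsilon$ is formed from $W'$. Given $\sigma$, this vector is centered Gaussian with covariance $(1-\varpi)I+\varpi AA'$.

Fix $M\geqslant1/\varpi$ and take $w=\lfloor M\varpi\rfloor/M$. The function $\tilde\chi_M(\lambda)=\chi_M(1-w+w\lambda)$ is admissible, so $\|G\|_2^2\leqslant CF_{\tilde\chi_M}(T_0)=O_p(c)$. The quadratic form $G^2$ in the Gaussian vector therefore has conditional mean and variance $O_p(c)$. Since $1-\varpi+\varpi\lambda\leqslant1-w+w\lambda$ for $\lambda\leqslant1$, Lemmas \ref{lem:homog} and \ref{lem:resid}(a) give
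\[
\log\mathcal E\geqslant F_{\tilde\chi_M}(T_0)-o_p(c)=c\,\mathcal I_{\tilde\chi_M}(0)-o_p(c).
\]
As $M\to\infty$, $\tilde\chi_M\to\chi$ pointwise, and Fatou's lemma gives $\liminf_M\mathcal I_{\tilde\chi_M}(0)\geqslant\Psi^\varpi$. The weight of this term in (\ref{FB}) is again $e^{-o(c)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feasible}]
Write $x\lesssim x'$ if $x\leqslant C\ell_h^Cx'$. By A4, $m\lesssim1$ and $\varrho:=B_n(1+Kn)\sqrt{nh}=O(h^{\epsilon_0/2})$. So any quantity that is $\lesssim\varrho$ is $o(1)$. The bounds in 1) to 3) are uniform over windows, $M$, $w$ and $\beta$.

\emph{1) The inputs.} Condition on a volatility path bounded by $\ell_h$. By Gaussian and chi-square tail bounds, two properties hold outside an event whose probability is $O(h^p)$ for every $p$. First, $\int\sigma\,\dd W$ oscillates by at most $\ell_h^{3/2}\sqrt h$ on each sampling interval. Second, its realized variance on each $I_i$ differs from $\omega_i^2$ by $\lesssim\sqrt h$. We work on the part of $\Omega_n$ where both hold.

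Since $B_nh\leqslant\sqrt h$ for large $n$, no return without a jump is truncated. If a sampling interval contains a jump, the truncated return differs from the increment of $y$ by $\lesssim\sqrt h$. Hence $\hat y-y$ oscillates by $\lesssim x\sqrt h$ on any interval of length $x\geqslant1$. The triangle inequality for the vector of returns in a block gives $|\hat\omega_i-\omega_i|\lesssim B_n\sqrt h$. So $\Gamma=\diag(\hat\omega_i/\omega_i)$ satisfies $\|\Gamma-I\|\lesssim B_n\sqrt h$.

\emph{2) The vector $\xi$.} We have $\|\hat d-d\|\lesssim\Delta\sqrt h$. By Lemma \ref{lem:trend}, $|\hat v-v|\lesssim n\sqrt h$, and the block increments of $\hat v-v$ are $\lesssim\sqrt h$. Thus $\|\Gamma\hat\xi-\xi\|\lesssim\varrho$. If $\|\xi\|^2\leqslant2N$ or $\|\hat\xi\|^2\leqslant2N$, it follows that $\|\hat\xi-\xi\|\lesssim\varrho$, and that both vectors have norm $\lesssim\sqrt n$.

\emph{3) The matrix $G$.} Since $\hat A=\Gamma^{-1}A\Gamma$,
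\[
(I+\hat A\hat A')^{-1}=\Gamma(\Gamma^2+A\Gamma^2A')^{-1}\Gamma .
\]
The matrix $\Gamma^2+A\Gamma^2A'$ lies between $(1\pm\|\Gamma-I\|)^2(I+AA')$. So $X=(I+AA')^{-1}$ and its estimate satisfy $\|\hat X-X\|\leqslant C\|\Gamma-I\|$.

We can write $G=f(X)$, with $f$ Lipschitz and compactly supported, and with $f'$ of total variation at most $CM^C$. The Fourier transform of $f$ is then bounded by $CM^C/(1+t^2)$. Moreover $\|e^{\mathrm it\hat X}-e^{\mathrm itX}\|\leqslant\min(2,|t|\,\|\hat X-X\|)$. Fourier inversion gives $\|\hat G-G\|\lesssim B_n\sqrt h$, where a factor $\log(1/h)$ is absorbed in $\ell_h$. Consequently,
\begin{equation}\label{close}
\sqrt N\,\|\hat G-G\|\lesssim\varrho,\qquad\text{and}\qquad\|\hat G\hat\xi-G\xi\|\lesssim\varrho\ \text{ if }\min(\|\xi\|^2,\|\hat\xi\|^2)\leqslant2N .
\end{equation}

\emph{4) Size.} Let $s=1+1/m$, so that $s^2\leqslant1+3/m$ and $(x+x')^2\leqslant sx^2+(1+m)x'^2$. By (\ref{close}) and Weyl's inequality, whenever $\hat{\mathcal E}>0$,
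\begin{equation}\label{compare}
\log\det(I+\hat G^2)\leqslant\log\det(I+sG^2)+o(1),\qquad s\|G\xi\|^2\leqslant(1+3/m)\|\hat G\hat\xi\|^2+o(1).
\end{equation}
At the true $\beta$, $\hat{\mathcal E}$ is thus at most $1+o(1)$ times the random variable in (\ref{valid}). Summing with the weights and applying Markov's inequality proves (a).

\emph{5) Power.} On the matched window, Lemma \ref{lem:resid} gives $\sup_\beta\|\xi\|\leqslant\|\varepsilon\|+O_p(\sqrt c)$, and $c=o(N)$. With probability tending to one, the indicator in $\hat{\mathcal E}$ therefore equals one for all $\beta$. Exchange $G$ and $\hat G$ in the first part of (\ref{compare}), and use $\log(1+sx)\leqslant s\log(1+x)$. This gives $s\log\det(I+\hat G^2)\geqslant\log\det(I+G^2)-o(1)$. For fixed $M$, both $\log\det(I+G^2)$ and $\|G\xi\|^2$ are $O_p(c)$ uniformly in $\beta$. Since $m\to\infty$, (\ref{close}) gives $\log\hat{\mathcal E}\geqslant\log\mathcal E-o_p(c)$, uniformly in $\beta$. The proof of Theorem \ref{thm:power} now gives (b).
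\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monitor}]
Theorem \ref{thm:size} and a union bound over $t$ give the first claim. The record up to $t_1$ satisfies the null, so the same argument gives $P(\hat t\leqslant t_1)\leqslant\alpha$. Now apply Theorem \ref{thm:power} with both $n$ and $t_2$ replaced by $t^*$. Its condition holds, because $\kappa(t^*-t_1)\geqslant\Psi_k^{-1}\log n$. Hence $\log\FB_{t^*}\geqslant(1+\epsilon-o_p(1))\log(n/\alpha)$, and $P(\hat t\leqslant t^*)\to1$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Anderson, T.~W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society} 6, 170--176.
\item Araki, H. and S.~Yamagami (1981). An inequality for Hilbert--Schmidt norm. \emph{Communications in Mathematical Physics} 81, 89--96.
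\item Blanchard, O.~J. and M.~W. Watson (1982). Bubbles, rational expectations and financial markets. In P.~Wachtel (Ed.), \emph{Crises in the Economic and Financial Structure}, 295--316. D.C. Heath.
\item Boswijk, H.~P., J.~Yu, and Y.~Zu (2024). Testing for explosiveness in financial asset prices using high-frequency volatility. arXiv:2405.02087.
\item Brockwell, P.~J. and R.~A. Davis (1991). \emph{Time Series: Theory and Methods} (2nd ed.). Springer.
\item Chen, H., L.~Chen, D.~Huang, Y.~Li, and Z.~Zhang (2026). Technology fundamentals and false bubble detection: Evidence from dot-com and AI episodes. arXiv:2604.25826.
\item Flood, R.~P. and P.~M. Garber (1980). Market fundamentals versus price-level bubbles: The first tests. \emph{Journal of Political Economy} 88, 745--770.
\item Gr\"unwald, P., T.~Lardy, Y.~Hao, S.~K. Bar-Lev, and M.~de Jong (2024). Optimal e-values for exponential families: The simple case. arXiv:2404.19465.
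\item G\"urkaynak, R.~S. (2008). Econometric tests of asset price bubbles: Taking stock. \emph{Journal of Economic Surveys} 22, 166--186.
\item Hamilton, J.~D. and C.~H. Whiteman (1985). The observable implications of self-fulfilling expectations. \emph{Journal of Monetary Economics} 16, 353--373.
\item Hao, Y. and P.~Gr\"unwald (2024). E-values for exponential families: The general case. arXiv:2409.11134.
\item Harvey, D.~I., S.~J. Leybourne, R.~Sollis, and A.~M.~R. Taylor (2016). Tests for explosive financial bubbles in the presence of non-stationary volatility. \emph{Journal of Empirical Finance} 38, 548--574.
\item Lehmann, E.~L. and C.~Stein (1948). Most powerful tests of composite hypotheses. I. Normal distributions. \emph{Annals of Mathematical Statistics} 19, 495--516.
\item Lo, A.~W. and A.~C. MacKinlay (1988). Stock market prices do not follow random walks: Evidence from a simple specification test. \emph{Review of Financial Studies} 1, 41--66.
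\item Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \emph{Scandinavian Journal of Statistics} 36, 270--296.
\item Phillips, P.~C.~B. and T.~Magdalinos (2007). Limit theory for moderate deviations from a unit root. \emph{Journal of Econometrics} 136, 115--130.
\item Phillips, P.~C.~B., S.~Shi, and J.~Yu (2015). Testing for multiple bubbles: Historical episodes of exuberance and collapse in the S\&P 500. \emph{International Economic Review} 56, 1043--1078.
\item Phillips, P.~C.~B., Y.~Wu, and J.~Yu (2011). Explosive behavior in the 1990s NASDAQ: When did exuberance escalate asset values? \emph{International Economic Review} 52, 201--226.
\item Phillips, P.~C.~B. and J.~Yu (2011). Dating the timeline of financial bubbles during the subprime crisis. \emph{Quantitative Economics} 2, 455--491.
\item Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Review of Economics and Statistics} 85, 777--792.
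\item Sarkar, A. and M.~T. Wells (2026). Is there an AI bubble? Robust date-stamping for periods of exuberance. arXiv:2604.12062.
\item van der Vaart, A.~W. and J.~A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Vovk, V. and R.~Wang (2021). E-values: Calibration, combination and applications. \emph{Annals of Statistics} 49, 1736--1754.
\item Wang, X. and J.~Yu (2023). Bubble testing under polynomial trends. \emph{The Econometrics Journal} 26, 25--44.
\end{list}

\end{document}
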